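# An exact difference formula for covariance selection, and a short proof of the Vogel–Tyler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vogel and Tyler found the derivative of the covariance selection map of an arbitrary graph, and from it the limit law of plug-in scatter estimators. We prove their main result in full from one linear equation satisfied by the finite differences of the map. The proof uses no implicit or inverse function theorem, convex duality or block matrix inversion. We also give a short proof of their second theorem, the equivalence of plug-in and graphical M-estimators, and show that it needs a nonsingularity condition.

## 1. The theorem and earlier proofs

Let $\mathbb S$ be the space of symmetric $p\times p$ matrices with inner product $\operatorname{tr}(AB)$, and let $\mathbb S_+$ be the positive definite cone. Fix a graph $G$ on $\{1,\dots,p\}$. Let $L\subseteq\mathbb S$ consist of the matrices that vanish at the off-diagonal non-edges, and put $N=L^\perp$. Note that $I\in L$.

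The *covariance selection map* $h$ sends $A\in\mathbb S_+$ to the unique $B\in\mathbb S_+$ with
$$B-A\in N,\qquad B^{-1}\in L. \tag{1}$$
Existence and uniqueness are included in the proof below.

We use the following matrices.

- $M$ is the symmetrizer: $M\operatorname{vec}X=\frac12\operatorname{vec}(X+X^T)$.
- $Q_D$ selects the subdiagonal non-edge entries of $\operatorname{vec}X$, and $Q_K$ selects the diagonal and subdiagonal edge entries.
- $C=MQ_D^T$. Its columns are a basis of $\operatorname{vec}N$.
- $\Gamma$ is defined by $\Gamma Q_K\operatorname{vec}K=\operatorname{vec}K$ for $K\in L$. Its columns are a basis of $\operatorname{vec}L$. In [VT] it appears as $D_p\tilde Q_K^T$.

Thus $C^T\Gamma=0$. For the complete graph, terms containing $C$ or $Q_D$ are omitted. As in [VT], $Dh(A)$ is the $p^2\times p^2$ matrix that acts as the derivative on vectorized symmetric matrices and as zero on antisymmetric ones.

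The following is the main result of [VT], stated there as Proposition 1 and Theorem 2. All references to [VT] are to the arXiv version.

**Theorem 1.** (a) *The map $h$ is continuously differentiable on $\mathbb S_+$. With $U=h(A)^{-1}$,*
$$Dh(A)=M-MQ_D^T\{Q_DM(U\otimes U)Q_D^T\}^{-1}Q_D(U\otimes U)M .$$

*Now let $V\in\mathbb S_+$, and let $\hat V_n$ be random symmetric matrices with $\sqrt n\operatorname{vec}(\hat V_n-V)\Rightarrow Z$. Put $D=Dh(V)$.*

(b) *We have $\sqrt n\operatorname{vec}\{h(\hat V_n)-h(V)\}\Rightarrow DZ$.*

(c) *Suppose that $Z$ is centred normal with covariance*
$$W=2\sigma_1M(V\otimes V)+\sigma_2\operatorname{vec}V(\operatorname{vec}V)^T,$$
*where $\sigma_1\ge0$ and $\sigma_2\ge-2\sigma_1/p$. Then $DZ$ is centred normal with covariance*
$$2\sigma_1D(V\otimes V)D^T+\sigma_2\operatorname{vec}h(V)\{\operatorname{vec}h(V)\}^T.$$

(d) *If moreover $V^{-1}\in L$, this covariance equals*
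$$2\sigma_1M\Big[V\otimes V-Q_D^T\{Q_DM(V^{-1}\otimes V^{-1})Q_D^T\}^{-1}Q_DM\Big]+\sigma_2\operatorname{vec}V(\operatorname{vec}V)^T .$$

(e) *Under the assumptions of* (d), *let $k=Q_K\operatorname{vec}(V^{-1})$ and $\hat k_n=Q_K\operatorname{vec}\{h(\hat V_n)^{-1}\}$. Then*
$$\sqrt n(\hat k_n-k)\Rightarrow \mathcal N\big(0,\ 2\sigma_1\{\Gamma^T(V\otimes V)\Gamma\}^{-1}+\sigma_2kk^T\big).$$

The value of $h(\hat V_n)$ on the event $\hat V_n\notin\mathbb S_+$ is immaterial, since this event has probability tending to zero.

### Earlier work

Existence and uniqueness in (1) are classical [D, GJSW]. Roverato and Whittaker [RW] obtained (e) for the Gaussian sample covariance. Vogel and Fried [VF] treated plug-in estimators for decomposable graphs, where $h$ has a closed form. I know of two routes to the general case.

1. **Implicit differentiation.** Vogel and Tyler pass to half-vectorized coordinates, split these into two blocks, and apply the implicit function theorem to the missing entries. They then reassemble the derivative and simplify it. For (e) they use a second delta method and the inverse of a partitioned matrix.

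2. **Convex duality.** The map sending $K\in L\cap\mathbb S_+$ to the projection of $K^{-1}$ on $L$ is the gradient of $\log\det$. It is a diffeomorphism onto its image, by strict concavity and the inverse function theorem. This is standard for exponential families [B]; see [ADV, Z] for the matrix setting. It gives the derivative in edge coordinates, which must then be converted to the non-edge formulas in (a) and (d).

For linear restrictions on the covariance matrix itself, Lopuhaä [L] obtains formulas analogous to (d) and (e) by projecting a random matrix of radial type.

### What is new

Both routes obtain the existence of the derivative from a theorem on nonlinear equations. We instead observe that the *finite differences* of $h$ satisfy a linear equation, (2) below. It has two unknowns. Eliminating one gives the formula in (a), and eliminating the other gives the formula behind (e). Uniqueness, continuity and differentiability all follow from the same calculation.

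The tool is the familiar identity for a difference of two inverses. The contribution is this use of it, which I have not seen elsewhere.

## 2. Proof of Theorem 1

**Existence.** This is the classical maximum determinant argument. The positive semidefinite matrices in $A+N$ all have trace $\operatorname{tr}A$, so they form a compact set. A maximizer $B$ of the determinant on this set is positive definite, because $\det B\ge\det A>0$. Stationarity of $\log\det$ gives $\operatorname{tr}(B^{-1}Y)=0$ for all $Y\in N$. Hence $B^{-1}\in L$.

**The exact formula.** Let $B,B'$ be any solutions of (1) for $A,A'\in\mathbb S_+$, and let $U,U'$ be their inverses. Put $d=\operatorname{vec}(A'-A)$. By (1), there are vectors $x,y$ such that
$$\operatorname{vec}(U-U')=\Gamma x,\qquad \operatorname{vec}(B'-B)=d+Cy .$$
The identity $U-U'=U(B'-B)U'$ therefore reads
$$\boxed{\ \Gamma x=\Omega\,(d+Cy),\qquad \Omega=U'\otimes U.\ } \tag{2}$$
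A Kronecker product of two positive definite matrices is symmetric positive definite. So $C^T\Omega C$ and $\Gamma^T\Omega^{-1}\Gamma$ are invertible. Multiply (2) by $C^T$ to eliminate $x$, or by $\Gamma^T\Omega^{-1}$ to eliminate $y$. The results are
$$\operatorname{vec}(B'-B)=P(U'\otimes U)\,d,\qquad\text{where } P(\Omega)=I-C(C^T\Omega C)^{-1}C^T\Omega, \tag{3}$$
$$Q_K\operatorname{vec}(U'-U)=-\{\Gamma^T(B'\otimes B)\Gamma\}^{-1}\Gamma^Td. \tag{4}$$
Taking $A'=A$ in (3) proves uniqueness.

**Part (a).** Fix $A$ and let $A'\to A$. Both $I$ and $U'$ are orthogonal to $B'-A'$, so
$$\operatorname{tr}B'=\operatorname{tr}A',\qquad \lambda_{\min}(A')\operatorname{tr}U'\le\operatorname{tr}(U'A')=p .$$
Thus $U'$ and its inverse stay bounded. This means that $U'$ stays in a compact subset of $\mathbb S_+$, so $P(U'\otimes U)$ stays bounded.

By (3), $B'\to B$, and hence $U'\to U$. By (3) again,
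$$\operatorname{vec}(B'-B)=P(U\otimes U)\,d+o(\|d\|).$$
So $Dh(A)=P(U\otimes U)M$, which is continuous in $A$. This is the stated formula, because $C=MQ_D^T$ and the orthogonal projection $M$ commutes with $U\otimes U$.

**Part (b).** Apply (3) with $A=V$ and $A'=\hat V_n$, and use Slutsky's lemma.

**Part (c).** By (1), $h(tV)=t\,h(V)$ for $t>0$. Differentiating at $t=1$ gives $D\operatorname{vec}V=\operatorname{vec}h(V)$. Since also $DM=D$, the covariance $DWD^T$ has the stated form.

**Part (d).** Now $h(V)=V$. Put $\Omega=V^{-1}\otimes V^{-1}$ and $P=P(\Omega)$. Since $PC=0$,
$$P\Omega^{-1}P^T=P\{\Omega^{-1}-C(C^T\Omega C)^{-1}C^T\}=P\Omega^{-1}=V\otimes V-C(C^T\Omega C)^{-1}C^T .$$
The matrix $M$ commutes with $P$ and $\Omega$. So $D(V\otimes V)D^T$ is $M$ times the last expression, as claimed.

**Part (e).** Put $J=\Gamma^T(V\otimes V)\Gamma$. By (4) and Slutsky's lemma,
$$\sqrt n(\hat k_n-k)\Rightarrow-J^{-1}\Gamma^TZ.$$
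We have $M\Gamma=\Gamma$ and $Jk=\Gamma^T\operatorname{vec}(VV^{-1}V)=\Gamma^T\operatorname{vec}V$. The limiting covariance is therefore
$$J^{-1}\Gamma^TW\Gamma J^{-1}=2\sigma_1J^{-1}+\sigma_2kk^T. \qquad\blacksquare$$

This completes the proof of the main result. The rest of the paper concerns the second theorem of [VT].

## 3. Plug-in and graphical M-estimators

Let $X,X_1,X_2,\dots$ be independent, with the elliptical density
$$(\det S)^{-1/2}g\{(x-\mu)^TS^{-1}(x-\mu)\},\qquad S^{-1}\in L.$$
For $\theta=(m,\Sigma)\in\mathbb R^p\times\mathbb S_+$, put $r=(x-m)^T\Sigma^{-1}(x-m)$ and
$$\psi(x,\theta)=\big(u_1(r)(x-m),\ \ u_2(r)(x-m)(x-m)^T-\Sigma\big).$$
Write $\Psi_n(\theta)=n^{-1}\sum_{i\le n}\psi(X_i,\theta)$ and $H(m,\Sigma)=(m,h(\Sigma))$. There are three estimators.

- The *unrestricted* estimator $\hat\theta$ solves $\Psi_n(\hat\theta)=0$.
- The *plug-in* estimator is $\hat\theta_P=H(\hat\theta)$.
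- The *graphical* estimator $\hat\theta_M$ solves $\Psi_n(\hat\theta_M)\in\{0\}\times N$, subject to $H(\hat\theta_M)=\hat\theta_M$.

Assumptions 10 and 13 of [VT] give the following hypotheses.

**(H1)** Each $u_j$ is non-increasing, and each $\phi_j(s)=su_j(s)$ is non-decreasing.

**(H2)** For both the unrestricted and the graphical system:

- the population equations have a unique root, and sample roots converge to it in probability;
- at that root, $\psi$ has finite second moments and an integrable derivative;
- the first-order expansion of the sample equations about that root, evaluated at the estimator, has remainder $o_p(\|\text{estimator}-\text{root}\|)$.

By uniqueness and elliptical symmetry, the unrestricted population root is $\theta_0=(\mu,V)$ with $V$ proportional to $S$. Since $V^{-1}\in L$, it is also the graphical root. Put $R=(X-\mu)^TV^{-1}(X-\mu)$. We need one more condition.

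**(H3)** The numbers $c=E\{u_1(R)+2Ru_1'(R)/p\}$ and $\lambda=E\{R\phi_2'(R)\}/p$ are nonzero.

The proof of Theorem 11 in [VT] also uses (H3), and asserts that it follows from monotonicity. Monotonicity gives only $\lambda\ge0$, however. The appendix shows that (H3) is automatic when $p\ge3$, $g>0$ and $u_1\not\equiv0$ on $(0,\infty)$. It also shows that the equivalence can fail without (H3), for every graph.

Define the linear maps $\Lambda=-E\,\partial_\theta\psi(X,\theta_0)$ and $\Pi=H'(\theta_0)$ on $\mathbb R^p\times\mathbb S$.

**Theorem 2.** *Under* (H1)–(H3), *both $\hat\theta_P$ and $\hat\theta_M$ equal*
$$\theta_0+\Pi\Lambda^{-1}\Psi_n(\theta_0)+o_p(n^{-1/2}).$$
*In particular, $\sqrt n(\hat\theta_P-\hat\theta_M)\to0$ in probability.*

The argument in [VT] compares the estimators entry by entry, and ends with a graph-dependent matrix whose invertibility is stated without proof. We replace that comparison by the fact that $\Lambda$ and $\Pi$ commute.

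**Proof.** *Step 1: $\Lambda$ is invertible.* This calculation is standard; compare [M, T1]. Write $X-\mu=\sqrt R\,V^{1/2}w$, where $w$ is uniform on the unit sphere and independent of $R$. Odd moments of $w$ vanish, and for $T\in\mathbb S$,
$$E\,ww^T=\frac Ip,\qquad E\{(w^TTw)\,ww^T\}=\frac{2T+(\operatorname{tr}T)I}{p(p+2)} .$$
Differentiating $\psi$ and taking expectations gives
$$\Lambda(\delta,\Delta)=\big(c\delta,\ (1+2b)\Delta+b\operatorname{tr}(V^{-1}\Delta)V\big),\qquad b=\frac{E\{R^2u_2'(R)\}}{p(p+2)} . \tag{5}$$
Thus $\Lambda$ multiplies location vectors by $c$, the matrix $V$ by $1+(p+2)b$, and matrices with $\operatorname{tr}(V^{-1}\Delta)=0$ by $1+2b$.

The population equation gives $E\phi_2(R)=p$, and $s^2u_2'=s\phi_2'-\phi_2$. Hence $1+(p+2)b=\lambda>0$. This implies $1+2b>0$, so $\Lambda$ is invertible.

*Step 2: $\Pi\Lambda=\Lambda\Pi$.* By homogeneity, $h'(V)V=V$. By (1), $h'(V)\Delta-\Delta\in N$, so $h'(V)$ preserves $\operatorname{tr}(V^{-1}\Delta)$. The claim now follows from (5).

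*Step 3: expansion.* Put $\xi_n=\Psi_n(\theta_0)=O_p(n^{-1/2})$. By (H2) and the law of large numbers,
$$\hat\theta-\theta_0=\Lambda^{-1}\xi_n+o_p(\|\hat\theta-\theta_0\|).$$
The remainder is therefore $o_p(n^{-1/2})$. Applying $H$ proves the assertion for $\hat\theta_P$.

Next put $\varepsilon=\hat\theta_M-\theta_0$. The graphical equations hold modulo $\{0\}\times N$, and $\Pi$ annihilates this space because $PC=0$. Their expansion therefore gives
$$\Pi\Lambda\varepsilon=\Pi\xi_n+o_p(\|\varepsilon\|).$$
(Expanding in the free entries of $\Sigma^{-1}$ gives the same relation, since $\Sigma-V=-V(\Sigma^{-1}-V^{-1})V+o(\|\Sigma-V\|)$.) Since $H$ fixes both $\hat\theta_M$ and $\theta_0$, Step 2 yields
$$\varepsilon=\Pi\varepsilon+o_p(\|\varepsilon\|)=\Pi\Lambda^{-1}\xi_n+o_p(\|\varepsilon\|).$$
Again the remainder is $o_p(n^{-1/2})$. $\blacksquare$

## Appendix: the role of (H3)

Nothing here is used in the two proofs above.

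### When (H3) is automatic

By (H1), $(s/t)u_j(s)\le u_j(t)\le u_j(s)$ for $0<s<t$. So on $(0,\infty)$ each $u_j$ is locally Lipschitz, and is either positive or identically zero. If $p\ge3$ and $u_1\not\equiv0$ there, then
$$c=E\{(1-2/p)u_1(R)+(2/p)\phi_1'(R)\}>0.$$
If $g>0$ almost everywhere and $\lambda=0$, then $\phi_2'=0$ almost everywhere, so $\phi_2$ is constant. Every $(\mu,tV)$ with $t>0$ is then a population root, contrary to (H2).

### Why (H3) cannot be dropped

Fix any $p$ and $G$. Take
$$u_1\equiv1,\qquad u_2(s)=\frac{p}{\min\{\max\{s,1\},2\}} .$$
Let $X$ be spherical about $0$, with $\|X\|^2$ having density proportional to $(s-1)^4(2-s)^4$ on $(1,2)$. Then (H1) holds, $\theta_0=(0,I)$ is a population root, and $\lambda=0$. We verify (H2) for the graphical system. The unrestricted system is the case of the complete graph.

*Uniqueness.* Any population root has $m=0$. Put $K=\Sigma^{-1}$ and $F=E\{u_2(X^TKX)XX^T\}-\Sigma$. Since $F\in N$ and $I,K\in L$,
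$$\operatorname{tr}F=\operatorname{tr}(KF)=0 .$$
These two equations are invariant under rotations, so we may take $K=\operatorname{diag}(e^{t_1},\dots,e^{t_p})$. With $\rho'=u_2$, define
$$f(t)=E\rho\Big(\sum_j e^{t_j}X_{(j)}^2\Big)-\sum_jt_j,$$
where $X_{(j)}$ is the $j$th coordinate of $X$. The partial derivatives are $f_j=e^{t_j}F_{jj}$. So $\sum_j f_j=\sum_j e^{-t_j}f_j=0$, and hence
$$\sum_{i<j}(e^{-t_i}-e^{-t_j})(f_i-f_j)=0. \tag{6}$$

The function $s\mapsto\rho(e^s)$ is convex and strictly increasing. Composing it with log-sum-exp, as in [W], shows that $f$ is strictly convex in each direction $e_i-e_j$. Since $f$ is also symmetric, $t_i>t_j$ implies $f_i>f_j$. Thus (6) forces $K=\kappa I$ for some $\kappa>0$. Finally, $E\phi_2(\kappa\|X\|^2)=p$ forces $\kappa=1$.

*Existence and consistency.* Put $Y_i=X_i-\bar X$ and $A_v=n^{-1}\sum_i v_iY_iY_i^T$. For $n>p$, the sample roots are almost surely the pairs $(\bar X,h(A_v))$ for which $v$ is a fixed point of the continuous map
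$$v\mapsto\big(u_2(Y_i^Th(A_v)^{-1}Y_i)\big)_{i\le n}$$
on $[p/2,p]^n$. Roots exist by Brouwer's theorem. The bounds on $v$ put all roots in a fixed compact subset of the parameter space, with probability tending to one. The uniform law of large numbers and uniqueness give consistency.

*Expansion.* Near $\theta_0$, the functions $\psi(x,\cdot)$ with $1<\|x\|^2<2$ are uniformly bounded and uniformly Lipschitz. Each is differentiable at $\theta_0$. Take the supremum, over $0<\|\theta-\theta_0\|\le\tau$, of the norm of the Taylor remainder divided by $\|\theta-\theta_0\|$. By dominated convergence its mean tends to zero with $\tau$. Together with consistency, this proves the rest of (H2).

*Failure of equivalence.* Consider Tyler's scale-invariant equation [T2],
$$F_n(\Sigma):=\frac pn\sum_i\frac{Y_iY_i^T}{Y_i^T\Sigma^{-1}Y_i}-\Sigma=0 .$$
Since $\operatorname{tr}\{\Sigma^{-1}F_n(\Sigma)\}=0$, it suffices to solve its traceless part. That part is $O_p(n^{-1/2})$ at $I$. By (5), its derivative at $I$ on traceless matrices tends in probability to $-p/(p+2)$ times the identity. Its second derivatives are bounded near $I$ with probability tending to one. The contraction principle therefore gives a solution $T_n=I+O_p(n^{-1/2})$.

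The probability that some $\|X_i\|^2$ lies within $3n^{-1/4}$ of $\{1,2\}$ is $O(n\cdot n^{-5/4})\to0$. So, with probability tending to one, all the numbers $Y_i^T\Sigma^{-1}Y_i$ lie in $(1,2)$ for both
$$\Sigma=T_n\quad\text{and}\quad\Sigma=(1+n^{-1/4})T_n.$$
Both matrices are then unrestricted M-estimators of scatter. Their plug-in estimators differ by $n^{-1/4}h(T_n)$, and $h(T_n)\to I$ in probability. They cannot both lie within $o_p(n^{-1/2})$ of a given graphical M-estimator.
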